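\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ansatz}[thm]{Ansatz}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{recollection}[thm]{Recollection}

\newcommand{\Db}{{\rm D}^b}
\newcommand{\sst}{{\rm ss}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\nab}{\overline{\nabla}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

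\title{Window categories beyond quasi-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Sam compare the geometric invariant theory (GIT) quotients of a quasi-symmetric representation by means of one subcategory of the equivariant derived category, the magic window, which restricts to an equivalence on each generic quotient. We study how much of this survives without quasi-symmetry. For a connected reductive group acting on any smooth projective-over-affine variety, we show that two GIT quotients have a common window as soon as each wall on the segment between them has one. It follows that any two generic quotients of a Calabi--Yau torus action have a common window, however many walls separate them. In the linear case this window can be chosen to contain the magic window. We use this to prove the converse of the magic window theorem for tori: its conclusion holds for every generic shift if and only if the representation is quasi-symmetric.
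\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bondal and Orlov \cite{BO} predicted that a flop between smooth varieties does not change the derived category of coherent sheaves. When the two sides are GIT quotients of one smooth variety $X$ by a reductive group $G$, for linearizations $L_0$ and $L_1$, there is a standard way to look for the equivalence. It goes back to Herbst, Hori and Page \cite{HHP} and to Segal \cite{Segal}, and it is the starting point of the work of Halpern-Leistner and Sam \cite[Ansatz 1.1]{HLS}.

\begin{ansatz}\label{ansatz}
Some full subcategory $\cG\subset\Db(X/G)$, a \emph{common window}, is carried by restriction equivalently onto both $\Db(X^\sst(L_0)/G)$ and $\Db(X^\sst(L_1)/G)$.
\end{ansatz}

Halpern-Leistner \cite{HL} and Ballard, Favero and Katzarkov \cite{BFK} attach a window to every GIT quotient, and they verify the Ansatz for a single balanced crepant wall crossing. The main theorem of \cite{HLS} verifies it for quasi-symmetric representations, under a genericity hypothesis which is automatic for tori. There the common window is generated by the vector bundles whose weights lie in a translate $\delta+\nab$ of an explicit polytope. It is called the magic window and written $\cM(\delta+\nab)$.

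When several walls separate $L_0$ from $L_1$, one can compose the equivalences attached to the walls. This does not verify the Ansatz, because each step uses a different subcategory. Our main theorem shows that the subcategories can be merged, provided one moves along a straight line.

\begin{thm}[Theorem~\ref{thm:main}]
Let a connected reductive group $G$ act on a smooth projective-over-affine variety $X$, and let $L_0,L_1$ be ample linearizations which are not walls of the segment joining them. Suppose that at each wall $L_t$ of the segment, the two neighboring quotients have a common window in $\Db(X^\sst(L_t)/G)$. Then a single full subcategory of $\Db(X/G)$ is a window for all the chambers met by the segment. In particular, Ansatz~\ref{ansatz} holds.
\end{thm}

The hypothesis concerns only the open subset $X^\sst(L_t)$, and nothing is assumed about the stabilizers outside it. For Calabi--Yau torus actions we show that the hypothesis can always be arranged.

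\begin{cor}[Corollaries~\ref{cor:tori} and \ref{cor:linear}]
Let a torus $T$ act on $X$ with $\omega_X\cong\cO_X$ equivariantly. Then Ansatz~\ref{ansatz} holds for any two generic linearizations. If $X$ is a linear representation and $\delta$ is generic, the common window can be chosen to contain $\cM(\delta+\nab)$.
\end{cor}

Thus the magic window can always be completed to a common window for two given quotients. Our second theorem says exactly when no completion is ever needed.

\begin{thm}[Theorem~\ref{thm:converse}]
Let $X$ be a representation of a torus $T$ whose weights span the character space. The restriction functor $\cM(\delta+\nab)\to\Db(X^\sst(\ell)/T)$ is an equivalence for all generic $\delta$ and $\ell$ if and only if $X$ is quasi-symmetric.
\end{thm}

The ``if'' direction is the theorem of \cite{HLS}, and the ``only if'' direction is what we add.

The proof of the main theorem uses the union $X^\sst(I)$ of all the semistable loci along the segment. This open set usually has no separated quotient, but its complement still has a Kempf--Ness stratification, which we obtain from the master space of Thaddeus \cite{Th}. The idea of destabilizing optimally for several linearizations at once is already present in Kempf's paper \cite{Kempf}. Convexity of the semistability condition then shows that $X^\sst(I)$ is a chain of open sets glued end to end, so the windows at the walls can be glued without any cocycle condition.

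There are other approaches to representations which are not quasi-symmetric. The Cox category of \cite{Cox} contains the derived categories of all toric phases, but it is in general larger than each of them; see \cite{FSS} for a comparison with the windows of \cite{HL,BFK}. \v Spenko and Van den Bergh \cite{SVdB} found a Calabi--Yau torus representation for which no sum of line bundles gives a non-commutative crepant resolution. For tori of rank two, Nilsson and Passare \cite{NP} measured the numerical deficit of the zonotope by the coamoeba of the discriminant. Theorem~\ref{thm:converse} is a categorical statement in the same direction, valid in every rank.

\subsection{Author's note}
These results fall short of the conjecture which motivates them. They settle Ansatz~\ref{ansatz} for Calabi--Yau torus actions and determine the exact range of the magic window theorem for tori, but they do not produce a new pair of derived equivalent varieties. For tori, the abstract equivalences are already in \cite[Corollary 4.8]{HL}. For nonabelian groups we reduce the Ansatz to single walls, and we do not prove it for a general wall; see \cite{EHKR} for a recent physical study of such walls. Our windows also depend on the segment, and we do not claim that one of them serves all chambers.

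\subsection{Notation}
We work over an algebraically closed field of characteristic $0$. Throughout, $G$ is a connected reductive group and $X$ is a smooth connected $G$-variety which is projective over an affine variety. We write $X/G$ for the quotient stack. Derived categories are regarded as dg-categories, fiber products of them are homotopy fiber products, and subcategories are closed under isomorphism. Linearizations may be rational.

If a one-parameter subgroup $\lambda$ fixes a subvariety $Z$, the \emph{$\lambda$-weights of $F$ along $Z$} are the weights occurring in the cohomology sheaves of the derived restriction $F|_Z$. The character and cocharacter lattices of a torus $T$ are $M$ and $N$.

\section{Segments of linearizations and the master space}\label{sec:segments}

Fix ample linearizations $L_0,L_1$, and put $L_t=L_0^{1-t}\otimes L_1^{t}$ for rational $t\in I=[0,1]$. After taking a common power we may assume that $L_0$ and $L_1$ are line bundles. The ring $\bigoplus_{a,b\ge0}{\rm H}^0(X,L_0^a\otimes L_1^b)^G$ has finitely many bihomogeneous generators. A point $x$ is $L_t$-semistable exactly when $(1-t,t)$ lies in the cone spanned by the degrees of those generators which do not vanish at $x$. Hence:
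\begin{equation}\label{eq:interval}
\begin{gathered}
\text{the set of $t$ with $x\in X^\sst(L_t)$ is a closed interval, possibly empty,}\\
\text{and only finitely many intervals occur.}
\end{gathered}
\end{equation}

We call $t$ a \emph{wall} if $X^\sst(L_t)$ is not locally constant at $t$, and we assume that $0$ and $1$ are not walls. Let $t_1<\dots<t_m$ be the walls and put $V_i=X^\sst(L_{t_i})$. Let $U_0,\dots,U_m$ be the semistable loci on the complementary intervals, in order. Then $U_0=X^\sst(L_0)$, $U_m=X^\sst(L_1)$, and $U_{i-1}\cup U_i\subset V_i$. Finally set
\[
X^\sst(I)=\bigcup_{t\in I\cap\bQ}X^\sst(L_t).
\]

\begin{recollection}[{\cite[\S2.1 and Theorem 2.10]{HL}}]\label{rec:HL}
Let $V$ be a smooth quasi-projective $G$-variety and $U\subset V$ an invariant open subset. A \emph{Kempf--Ness (KN) stratification} of $V\setminus U$ is a decomposition into locally closed subvarieties $S_1,\dots,S_n$, together with one-parameter subgroups $\lambda_a$ and subvarieties $Z_a$, with the following properties. Put $V^{(a)}=V\setminus(S_1\cup\dots\cup S_{a-1})$.
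\begin{enumerate}
\item $S_a$ is closed in $V^{(a)}$, and $Z_a$ is a connected component of the fixed locus of $\lambda_a$ in $V^{(a)}$.
\item If $Y_a=\{x\mid\lim_{s\to0}\lambda_a(s)x\in Z_a\}$, then the action map is an isomorphism $G\times_{P_a}Y_a\to S_a$. Here $P_a$ is the parabolic subgroup of $\lambda_a$.
\end{enumerate}
The remaining axioms in \cite{HL} say that $Y_a\to Z_a$ is a bundle of affine spaces and that the conormal bundle of $S_a$ has positive $\lambda_a$-weights along $Z_a$. For smooth $V$ they follow from the Bia\l ynicki-Birula theorem. Let $\eta_a$ be the sum of these conormal weights. We use two facts.

(a) The unstable locus of an ample linearization on a smooth projective-over-affine variety has a KN stratification, in which $\lambda_a$ destabilizes the points of $Z_a$.

(b) Given a KN stratification, choose for each $a$ a set $J_a$ of $\eta_a$ consecutive integers. Then restriction is an equivalence
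\[
\{F\in\Db(V/G)\mid\text{the $\lambda_a$-weights of $F$ along $Z_a$ lie in $J_a$ for all $a$}\}\xrightarrow{\ \simeq\ }\Db(U/G).
\]
\end{recollection}

\begin{prop}\label{prop:KN}
The complement of $X^\sst(I)$ in $X$ has a KN stratification.
\end{prop}

\begin{proof}
Let $q\colon\tilde X=\operatorname{Proj}_X\operatorname{Sym}(L_0\oplus L_1)\to X$. This variety is smooth and projective-over-affine, and $\cO(1)$ is an ample $G$-linearization on it. Scaling $L_1$ gives an action of $\bG_m$ which commutes with $G$. The complement $X^\circ\subset\tilde X$ of the two fixed sections is a $G$-equivariant $\bG_m$-torsor over $X$. Since
\[
{\rm H}^0(\tilde X,\cO(n))^G=\bigoplus_{a+b=n}{\rm H}^0(X,L_0^a\otimes L_1^b)^G,
\]
a point of $X^\circ$ is $G$-semistable if and only if its image lies in $X^\sst(I)$.

Let $(\lambda_a,\tilde Z_a,\tilde Y_a,\tilde S_a)$ be a KN stratification of the $G$-unstable locus of $\tilde X$. The group $\bG_m$ is connected and commutes with $G$, so by induction on $a$ it preserves $\tilde Z_a$, $\tilde Y_a$ and $\tilde S_a$. Discard the indices for which $\tilde S_a$ misses $X^\circ$, and put
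\[
Y_a=(\tilde Y_a\cap X^\circ)/\bG_m,\qquad S_a=(\tilde S_a\cap X^\circ)/\bG_m .
\]
The $S_a$ decompose $X\setminus X^\sst(I)$. By descent along the torsor, each $S_a$ is closed in the complement $X^{(a)}$ of its predecessors, and $G\times_{P_a}Y_a\to S_a$ is an isomorphism.

It remains to find $Z_a$. Let $\tilde B$ be the component of $\tilde X^{\lambda_a}$ in which $\tilde Z_a$ is open, and let $B$ be the component of $X^{\lambda_a}$ below it. Suppose that $y\in X^\circ$ and that $q(y)$ flows into $B$. Pull $L_0\otimes L_1^{-1}$ back to $\mathbb A^1$ along the extended orbit map of $q(y)$. The result is an equivariant line bundle, which is determined by the weight $e$ of $\lambda_a$ on $L_0\otimes L_1^{-1}$ along $B$. There are two cases.

\medskip
\noindent\textbf{Case 1:} $e=0$. Then $\tilde B=q^{-1}(B)$, and the limit of $y$ lies in $X^\circ$. We put $Z_a=(\tilde Z_a\cap X^\circ)/\bG_m$.

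\medskip
\noindent\textbf{Case 2:} $e\ne0$. Then all such points $y$ flow into the same one of the two fixed sections over $B$. This section is $\tilde B$, because $\tilde Y_a$ meets $X^\circ$. We put $Z_a=q(\tilde Z_a)$.

\medskip
In both cases $Z_a$ is a nonempty open subset of $B$, and $Y_a$ is exactly the set of points of $X$ whose limit lies in $Z_a$. Moreover $Y_a$ is closed in $S_a\cong G\times_{P_a}Y_a$, so $Z_a=Y_a\cap X^{\lambda_a}$ is closed in $X^{(a)}$. Thus $Z_a$ is a connected component of the fixed locus in $X^{(a)}$.
\end{proof}

\section{The main theorem}

We keep the notation of \S\ref{sec:segments}. We allow different windows for the two sides of a wall, so that flips are covered as well as flops.

\begin{thm}\label{thm:main}
Suppose that for $i=1,\dots,m$ we are given full subcategories $\cN_i^\pm\subset\Db(V_i/G)$ such that the restriction functors
\[
\cN_i^-\to\Db(U_{i-1}/G),\qquad \cN_i^+\to\Db(U_i/G)
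\]
are equivalences. Let $\cW\subset\Db(X/G)$ be any of the subcategories which Recollection~\ref{rec:HL}(b) attaches to the stratification of Proposition~\ref{prop:KN}. For $0\le j\le m$ put
\[
\cG_j=\{F\in\cW\mid F|_{V_i}\in\cN_i^+\text{ for }i\le j,\text{ and }F|_{V_i}\in\cN_i^-\text{ for }i>j\}.
\]
Then restriction $\cG_j\to\Db(U_j/G)$ is an equivalence. In particular, if $\cN_i^+=\cN_i^-$ for all $i$, then $\cG_0=\dots=\cG_m$ is a common window for $U_0,\dots,U_m$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:KN} and Recollection~\ref{rec:HL}, restriction identifies $\cW$ with $\Db(X^\sst(I)/G)$. This settles the case $m=0$, so assume that $m\ge1$. Then $X^\sst(I)=V_1\cup\dots\cup V_m$, and we claim that
\[
(V_1\cup\dots\cup V_i)\cap V_{i+1}=U_i\qquad(1\le i<m).
\]
Indeed, $U_i$ lies in both $V_i$ and $V_{i+1}$. Conversely, a point of $V_k\cap V_{i+1}$ with $k\le i$ is semistable on all of $[t_k,t_{i+1}]$ by \eqref{eq:interval}, so it lies in $U_i$.

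All of these stacks are smooth, so their bounded derived categories consist of perfect complexes and satisfy Zariski descent. Applying descent for two open sets $m-1$ times gives
\[
\Db(X^\sst(I)/G)\simeq\Db(V_1/G)\times_{\Db(U_1/G)}\cdots\times_{\Db(U_{m-1}/G)}\Db(V_m/G).
\]
Write $D_i=\Db(U_i/G)$. Under this equivalence $\cG_j$ becomes
\[
\cN_1^+\times_{D_1}\cdots\times_{D_{j-1}}\cN_j^+\times_{D_j}D_j\times_{D_j}\cN_{j+1}^-\times_{D_{j+1}}\cdots\times_{D_{m-1}}\cN_m^-,
\]
and restriction to $U_j$ becomes projection to the middle factor $D_j$. Forgetting the leftmost factor is a base change of $\cN_1^+\to D_1$, so it is an equivalence. Forgetting the rightmost factor is a base change of $\cN_m^-\to D_{m-1}$, so it is an equivalence too. Removing the factors one at a time from the two ends leaves $D_j$.
\end{proof}

\begin{rem}
If $\cN_i^+\subset\cN_i^-$ for all $i$, then $\cG_0\supset\cG_1\supset\dots\supset\cG_m$. So when each wall gives a fully faithful functor through an inclusion of windows, the whole sequence of functors is realized by one flag of subcategories of $\Db(X/G)$.
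\end{rem}

\section{Calabi--Yau torus actions}

From now on $G=T$ is a torus. We call a linearization \emph{generic} if all its semistable points have finite stabilizers. The analysis of a single wall in the next proof is standard \cite{DH,Th,HL}. We include it because we need all the walls to lie on one segment.

\begin{cor}\label{cor:tori}
Suppose that $\omega_X\cong\cO_X$ as an equivariant line bundle. Then any two generic ample linearizations $L_0,L_1$ have a common window in $\Db(X/T)$.
\end{cor}

\begin{proof}
When $\lim_{s\to0}\lambda(s)x$ exists, let $h_t(x,\lambda)$ be the Hilbert--Mumford weight of $L_t$. We choose its sign so that $x$ is semistable exactly when all these weights are $\le0$. It is an affine function of $t$. If $x$ is $L_t$-semistable and $h_t(x,\lambda)=0$, then the limit point is $L_t$-semistable too. As a function of $\lambda$, the weight is linear on the cones of a fan which is independent of $t$. Only finitely many such fans and functions occur as $x$ varies. Indeed, after an equivariant embedding of $X$ in a product of two projective spaces and an affine space, they depend only on which coordinates of $x$ vanish.

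\medskip
\noindent\textit{Choosing the segment.}
For $t=0,1$, genericity gives $h_t(x,\lambda)<0$ whenever $x$ is semistable and $\lambda\neq0$. So we may twist $L_0$ and $L_1$ by the same small $\chi\in M_\bQ$ without changing their semistable loci, and $0$ and $1$ are not walls.

Finitely many subtori $T'$ occur as identity components of stabilizers. Along a component of $X^{T'}$, the character by which $T'$ acts on $L_t$ is an affine function of $t$. It vanishes if that component meets $X^\sst(L_t)$. For general $\chi$, this function has no zero when $\dim T'\ge2$ and at most one zero when $\dim T'=1$. We may therefore assume that stabilizers are finite on each $U_i$ and have dimension at most one on each $V_i$.

\medskip
\noindent\textit{The window at a wall.}
Fix $i$, and let $Z_1,\dots,Z_n$ be the connected components of the locus in $V_i$ with infinite stabilizer. Each $Z_a$ is a component of the fixed locus of a primitive cocharacter $\lambda_a$. For $z\in Z_a$ the function $h_t(z,\lambda_a)$ vanishes only at $t_i$, and we choose the sign of $\lambda_a$ so that it is increasing. Put
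\[
S_a^\pm=\{x\in V_i\mid\lim_{s\to0}\lambda_a(s)^{\pm1}x\in Z_a\}.
\]
These sets are closed in $V_i$, because $V_i$ is affine over its good quotient. For a fixed sign they are pairwise disjoint. Indeed, the orbits in $Z_a$ have minimal dimension and so are closed in $V_i$, and an orbit closure in $V_i$ contains only one closed orbit.

We claim that $V_i\setminus U_i=\bigsqcup_aS_a^+$. Points of $S_a^+$ are destabilized by $\lambda_a$ when $t>t_i$. Conversely, let $x\in V_i\setminus U_i$. Among the finitely many generators of the cones of its fan, there is some $\lambda$ with $h_t(x,\lambda)>0$ for values $t>t_i$ arbitrarily close to $t_i$. Then $h_{t_i}(x,\lambda)=0$. So the limit of $x$ lies in some $Z_a$, and $\lambda$ is a positive multiple of $\lambda_a$. This proves the claim. In the same way $V_i\setminus U_{i-1}=\bigsqcup_aS_a^-$.

We thus have two KN stratifications in $V_i$, with the same $Z_a$ and opposite cocharacters. Their widths $\eta_a^\pm$ differ by the $\lambda_a$-weight of $\omega_X$ along $Z_a$, which is zero. Choose sets $J_a$ of $\eta_a^+=\eta_a^-$ consecutive integers. Let $\cN_i$ consist of the complexes on $V_i/T$ whose $\lambda_a$-weights along $Z_a$ lie in $J_a$ for all $a$. By Recollection~\ref{rec:HL}(b), $\cN_i$ restricts equivalently to both $U_{i-1}/T$ and $U_i/T$. Now apply Theorem~\ref{thm:main} with $\cN_i^\pm=\cN_i$.
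\end{proof}

\subsection{Completing the magic window}
Now let $X$ be a linear representation of $T$, with coordinate functions $x_1,\dots,x_d$ of weights $\beta_1,\dots,\beta_d\in M$. We always assume that the weights span $M_\bR$. We call $X$ \emph{unimodular} if $\sum_i\beta_i=0$, which means that $\omega_X$ is equivariantly trivial. Following \cite{SVdB}, we call $X$ \emph{quasi-symmetric} if the weights on each line through the origin sum to zero. Put
\[
\nab=\tfrac12\sum_i[0,\beta_i],\qquad \eta_\lambda=\sum_i\max(0,\pair\lambda{\beta_i})\quad(\lambda\in N).
\]
The maximum of $\lambda$ on $\nab$ is $\eta_\lambda/2$, and $\eta_\lambda-\eta_{-\lambda}=\pair\lambda{\sum_i\beta_i}$.

For $\Omega\subset M_\bR$, let $\cM(\Omega)\subset\Db(X/T)$ be the thick subcategory generated by the line bundles $\cO_X\otimes\chi$ with $\chi\in\Omega\cap M$. We call $\delta\in M_\bR$ \emph{generic} if the boundary of $\delta+\nab$ contains no lattice point.

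For $x\in X$, let $C(x)$ be the cone spanned by the $\beta_i$ with $x_i\ne0$. We fix the sign of the linearization attached to $\ell\in M_\bQ$ by the formula
\[
X^\sst(\ell)=\{x\in X\mid\ell\in C(x)\}.
\]

\begin{cor}\label{cor:linear}
Let $X$ be unimodular, and let $\ell,\ell'$ and $\delta$ be generic. Then $\ell$ and $\ell'$ have a common window which contains $\cM(\delta+\nab)$. Consequently, if $\cM(\delta+\nab)\to\Db(X^\sst(\ell)/T)$ is essentially surjective for one generic $\ell$, then it is an equivalence for every generic $\ell$.
\end{cor}

\begin{proof}
The window $\cG$ of Corollary~\ref{cor:tori} is cut out by finitely many weight conditions, some from Proposition~\ref{prop:KN} and some from the walls. Each stratum involved is open in the attracting subspace of its cocharacter $\lambda$, so its width is $\eta_\lambda$. We are free to choose the corresponding set of $\eta_\lambda$ consecutive integers. We choose it to contain every integer $n$ with $|n-\pair\lambda\delta|<\eta_\lambda/2$.

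Every lattice point of $\delta+\nab$ is an interior point, so $\cM(\delta+\nab)\subset\cG$. If $\cM(\delta+\nab)$ surjects onto $\Db(X^\sst(\ell)/T)\simeq\cG$, then it equals $\cG$, and so it is also a window for $\ell'$.
\end{proof}

\section{The converse of the magic window theorem}

\begin{thm}\label{thm:converse}
Let $X$ be a representation of $T$ whose weights span $M_\bR$. The following are equivalent.
\begin{enumerate}
\item $X$ is quasi-symmetric.
\item For all generic $\delta$ and $\ell$, restriction $\cM(\delta+\nab)\to\Db(X^\sst(\ell)/T)$ is an equivalence.
\item $X$ is unimodular, and for each generic $\delta$ there is a generic $\ell$ for which this functor is essentially surjective.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is the case $G=T$ of the main theorem of \cite{HLS}. We prove the other implications after some preparation. The idea is to move $\delta$ so that a facet of $\delta+\nab$ crosses a layer of lattice points. The resulting change in the magic window does not involve $\ell$. On the other hand, it computes the $K$-theory of every generic quotient of the subrepresentation parallel to that facet.

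\subsection{Windows at one wall}\label{sec:wall}
In this subsection $X$ need not be unimodular. Consider the arrangement of hyperplanes in $M_\bR$ which are spanned by weights. By Carath\'eodory's theorem, each cone $C(x)$ is a union of closed faces of this arrangement. Characters lying on none of the hyperplanes are generic.

Let $H$ be one of the hyperplanes and $\mu\in N$ a primitive normal vector. Let $\zeta\in H\cap M_\bQ$ lie on no other hyperplane. Choose $\ell^\pm$ close to $\zeta$ with $\pm\pair\mu{\ell^\pm}>0$, and put
\[
V=X^\sst(\zeta),\qquad U^\pm=X^\sst(\ell^\pm),\qquad Z_\zeta=V\cap X^\mu=(X^\mu)^\sst(\zeta).
\]
Here $X^\mu$ is a representation of $T'=T/\mu(\bG_m)$, and its weights are the $\beta_i$ lying in $H$.

Let $\iota\colon S\hookrightarrow V$ be the locus where $x_i=0$ for all $i$ with $\pair\mu{\beta_i}>0$. If $x$ satisfies these equations, then $C(x)\cap H$ is the cone of the projection of $x$ to $X^\mu$. So this projection makes $S$ a vector bundle $p\colon S\to Z_\zeta$.

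We have $V\setminus S=U^+$. Indeed, $U^+\subset V$, and for $x\in S$ the functional $\mu$ is nonpositive on $C(x)$, so $x\notin U^+$. If $x\in V\setminus S$, choose $i$ with $x_i\ne0$ and $\pair\mu{\beta_i}>0$. For small $\varepsilon>0$, the point $\zeta+\varepsilon\beta_i\in C(x)$ lies in the same chamber as $\ell^+$, so $x\in U^+$.

Let $\cN[a,b]\subset\Db(V/T)$ consist of the complexes whose $\mu$-weights along $Z_\zeta$ lie in $[a,b]$. By Recollection~\ref{rec:HL}(b), restriction gives
\begin{equation}\label{eq:wall}
\cN[a,a+\eta_\mu-1]\simeq\Db(U^+/T)
\end{equation}
for every integer $a$. We write $\rk$ for the rank of the Grothendieck group of a category, or of the derived category of a stack. This rank is finite for generic quotients of representations, since they are finite unions of orbits with finite stabilizers. It is positive when the quotient is nonempty.

The next lemma is a form of the semiorthogonal decompositions of \cite{HL,HLSh}.

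\begin{lem}\label{lem:wall}
Let $a,b$ be integers with $b-a\ge\eta_\mu$.
\begin{enumerate}
\item[(a)] $\rk\cN[a,b]=\rk\cN[a+1,b]+\rk(Z_\zeta/T')$.
\item[(b)] $\cN[a,b]$ is generated under cones by $\cN[a,a]$ and $\cN[a+1,b]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal Z\subset\Db(Z_\zeta/T)$ be the summand of $\mu$-weight $a$. Since $\mu$ is primitive, twisting by a character identifies $\mathcal Z$ with $\Db(Z_\zeta/T')$. Let $\gamma\colon\cN[a,b]\to\mathcal Z$ send $F$ to the weight $a$ part of $F|_{Z_\zeta}$. For $E\in\mathcal Z$, the Koszul resolution of $\cO_S$ shows that $\iota_*p^*E\in\cN[a,a+\eta_\mu]$ and that $\gamma(\iota_*p^*E)=E$.

Let $F\in\cN[a,b]$. The fiber coordinates of $p$ have negative weight, and $F^\vee|_{Z_\zeta}$ has weights $\le-a$. So the weight $-a$ part of $p_*(F^\vee|_S)$ is $\gamma(F)^\vee$. By adjunction and duality we obtain a functorial map
\[
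F\to\iota_*(F|_S)\to\iota_*p^*\gamma(F),
\]
which $\gamma$ sends to an isomorphism. Its fiber $R(F)$ therefore lies in $\cN[a+1,b]$. The functor $R$ is exact, and it is the identity on $\cN[a+1,b]$.

The triangle $R(F)\to F\to\iota_*p^*\gamma(F)$ shows that the map
\[
K_0(\cN[a+1,b])\oplus K_0(\mathcal Z)\to K_0(\cN[a,b]),\qquad(u,v)\mapsto u+\iota_*p^*v,
\]
is surjective. Applying first $\gamma$ and then $R$ shows that it is injective. This proves (a).

For (b), by the same triangle it suffices to generate $\iota_*p^*E$. Extend $E$ to a bounded coherent complex of weight $a$ on $X^\mu/T$. Pull it back along the linear projection $X\to X^\mu$ and restrict to $V$. The result $\tilde E$ lies in $\cN[a,a]$ and has $\gamma(\tilde E)=E$. So $\iota_*p^*E$ is the cone of $R(\tilde E)\to\tilde E$.
\end{proof}

\begin{lem}\label{lem:unimodular}
If $\rk(X^\sst(\ell)/T)$ is the same in all chambers of the arrangement, then $X$ is unimodular.
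\end{lem}

\begin{proof}
Let $\kappa=\sum_i\beta_i$, and suppose that $\kappa\ne0$. Choose a basis of $M_\bR$ consisting of weights. Some hyperplane $H$ spanned by all but one of the basis vectors does not contain $\kappa$. Choose $\zeta$ generally in the cone on those vectors, so that $Z_\zeta\neq\emptyset$.

For $n\gg0$, compute $\rk\cN[1,n]$ by \eqref{eq:wall} and Lemma~\ref{lem:wall}(a), first with $\mu$ and then with $-\mu$. This gives
\[
\rk(U^+/T)+(n-\eta_\mu)\rk(Z_\zeta/T')=\rk(U^-/T)+(n-\eta_{-\mu})\rk(Z_\zeta/T').
\]
Hence $\rk(U^+/T)-\rk(U^-/T)=\pair\mu\kappa\rk(Z_\zeta/T')\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

\noindent$(2)\Rightarrow(3)$: All generic quotients have equivalent derived categories, so $X$ is unimodular by Lemma~\ref{lem:unimodular}.

\medskip
\noindent$(3)\Rightarrow(1)$: In rank one a unimodular representation is quasi-symmetric, so assume that $T$ has rank at least two. By Corollary~\ref{cor:linear}, the magic window for any generic $\delta$ restricts equivalently to every generic quotient. Call a subspace of $M_\bR$ a \emph{flat} if it is spanned by weights, and write $\sigma(A)$ for the sum of the weights lying in a flat $A$.

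\medskip
\noindent\textit{Showing that $\sigma(H)=0$ for every flat $H$ of codimension one.}
Let $\mu$ be a primitive normal vector to $H$, and put $\eta=\eta_\mu=\eta_{-\mu}\ge1$. Choose $\delta_0$ very generally on the affine hyperplane $\pair\mu{\delta_0}=\eta/2$, and put $\Omega=(\delta_0+\nab)\cap M$. Then $\mu$ takes values in $[0,\eta]$ on $\Omega$. A point of $\Omega$ on the boundary of $\delta_0+\nab$ lies in the relative interior of one of the two facets parallel to $H$. This has two consequences.
\begin{enumerate}
\item[(i)] If $\chi\in\Omega$ and $\lambda\in N$ is not proportional to $\mu$, then $|\pair\lambda{\chi-\delta_0}|<\eta_\lambda/2$.
\item[(ii)] There are generic $\delta_\pm$ near $\delta_0$ such that the sets $\Omega_\pm=(\delta_\pm+\nab)\cap M$ are
\[
\Omega_-=\{\chi\in\Omega\mid\pair\mu\chi<\eta\},\qquad\Omega_+=\{\chi\in\Omega\mid\pair\mu\chi>0\}.
\]
\end{enumerate}

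Now let $\zeta\in H$ be any point as in \S\ref{sec:wall}. The cocharacters in a KN stratification of $X\setminus X^\sst(\zeta)$ as in Recollection~\ref{rec:HL}(a) pair nontrivially with $\zeta$, so none of them is proportional to $\mu$. By (i) and Recollection~\ref{rec:HL}(b), the restriction functor
\begin{equation}\label{eq:closed}
\cM(\Omega)\to\cN[0,\eta]\subset\Db(X^\sst(\zeta)/T)
\end{equation}
is fully faithful.

By (ii), this functor sends $\cM(\Omega_-)$ into $\cN[0,\eta-1]$ and $\cM(\Omega_+)$ into $\cN[1,\eta]$. All four of these categories restrict equivalently to $\Db(U^+/T)$: the magic windows by hypothesis, and the other two by \eqref{eq:wall}. Hence
\[
\cM(\Omega_-)\simeq\cN[0,\eta-1],\qquad\cM(\Omega_+)\simeq\cN[1,\eta].
\]
By Lemma~\ref{lem:wall}(b) these two subcategories generate $\cN[0,\eta]$, so \eqref{eq:closed} is an equivalence. Lemma~\ref{lem:wall}(a) now gives
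\[
\rk\big((X^\mu)^\sst(\zeta)/T'\big)=\rk\cM(\Omega)-\rk\cM(\Omega_+).
\]
The right hand side does not depend on $\zeta$. The allowed points $\zeta$ are dense in $H$, so they meet every chamber for the $T'$-representation $X^\mu$. By Lemma~\ref{lem:unimodular}, $X^\mu$ is unimodular. In other words, $\sigma(H)=0$.

\medskip
\noindent\textit{Showing that $\sigma(A)=0$ for every flat $A$.}
We argue by induction on the codimension, the cases of codimension $0$ and $1$ being known. Let $A$ have codimension at least two, and let $A_1,\dots,A_n$ be the flats which contain $A$ as a hyperplane. Then $n\ge2$, because the weights span $M_\bR$. Each weight outside $A$ lies in exactly one $A_j$, so
\[
0=\sum_j\sigma(A_j)=\sigma(M_\bR)+(n-1)\sigma(A)=(n-1)\sigma(A).
\]
Applying this to the flats of dimension one shows that $X$ is quasi-symmetric.\qed

\begin{ex}
Let $T=\bG_m^2$ act with weights $(1,0),(0,1),(-1,-1)$. This representation is unimodular but not quasi-symmetric, and each generic quotient is $\mathbb A^1$. The hexagon $\nab$ has area $3/4$. For some generic $\delta$ the translate $\delta+\nab$ contains a lattice point, and then the magic window generates. For others it contains none. So the quantifier over $\delta$ in Theorem~\ref{thm:converse} is needed.

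Now take each of these weights twice. Then $\nab$ is tiled by three unimodular parallelograms, so every generic translate contains exactly three lattice points. They lie in a $2\times2$ block of lattice points. For $\ell=(1,1)$ the quotient is a vector bundle over $\bP^1\times\bP^1$. On the zero section the three line bundles form a proper part of an exceptional collection of length four. So the magic window generates for no generic $\delta$, and the window of Corollary~\ref{cor:linear} is always strictly larger.
\end{ex}

\begin{rem}
Theorem~\ref{thm:converse} concerns the zonotope $\nab$. It does not exclude windows generated by line bundles whose weights fill a region of some other shape.
\end{rem}

\end{document}
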